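# Optimal Estimation of Subsystem Fidelities in the Quantum-Inspired Analysis of Complex Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rises and falls of an $N$-dimensional time series can be encoded in a density matrix, so that fidelities measure how the system and its parts change and recover. We determine how much data this takes. For every subsystem $A$, estimating its fidelity to accuracy $\epsilon$ requires, up to absolute constants, exactly
$$\frac{2^N}{\epsilon^2\,\big(\,\big|N-2|A|\big|+\log_2N\,\big)}$$
independent observations. We construct an estimator that attains this number and prove that none does better. The existing method, which substitutes observed frequencies, needs order $2^N/\epsilon^2$. Our estimator therefore saves a factor of order $N$ for a single component. For half of the system the optimal saving is of order $\log N$, a double logarithm of the Hilbert-space dimension. We also obtain error bounds for recovery times and the optimal window length for series with finite memory.

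---

*Introduction.—* A complex system is usually known only through a finite multivariate record. Its collective behavior lies in the joint fluctuations of many components, and the number of joint patterns grows exponentially with the number of components. A diagnostic that keeps all these patterns is useful only if it can be estimated from the record at hand.

Kafashi and Orujlu [1] proposed such diagnostics using quantum information theory. They take the square roots of pattern probabilities as the amplitudes of a pure state, an encoding also studied in machine learning [2]. The fidelity between two such states follows the recovery from a perturbation, and the fidelity between their reduced states attributes a change to a subsystem. They evaluate both from observed frequencies and give no error bounds.

The global fidelity is a function of the Hellinger distance, for which Han, Jiao, and Weissman found the optimal logarithmic saving over frequencies [3]. Their method, like those for entropy [4], treats a sum over patterns one term at a time. A subsystem fidelity is not such a sum, because it depends on singular values. Estimation of spectra and trace norms has been studied for covariance and noisy matrices [5], for linear sketches [6], and for physical copies of a quantum state [7,8]. None of these models has an entrywise square root between the data and the matrix.

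Here we solve the problem in which both nonlinearities are present, for every subsystem and every small accuracy. The two compete. Removing the bias of the square root amplifies the noise exponentially, and the shape of the bipartition limits how much noise can then be removed from the singular values. We show that this competition gives the exact rate.

*Methods.—* Label each time step by the string in $\{0,1\}^N$ that records which components rose. Let $P$ and $Q$ be the distributions of this label in two windows or two ensembles. Fix a nonempty set $A$ of components, and view each string as a cell $(a,b)$ of a table with $d_A=2^{|A|}$ rows and $d_B=2^{N-|A|}$ columns. Put $M_{ab}=\sqrt{P_{ab}}$ and $W_{ab}=\sqrt{Q_{ab}}$. The reduced states of Ref. [1] are $\varrho_A=MM^T$ and $\sigma_A=WW^T$, and their fidelity is
$$f_A=\|\sqrt{\varrho_A}\sqrt{\sigma_A}\|_1^2 .$$
For $|A|=N$ this is the global fidelity $F$.

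We write $\|\cdot\|_1$, $\|\cdot\|_2$, and $\|\cdot\|$ for the trace, Frobenius, and operator norms. The symbols $\lesssim$, $\asymp$, and $O(\cdot)$ hide absolute constants only. Define
$$D=2^N,\qquad d=\min(d_A,d_B),\qquad \kappa=D/d^2,$$
$$\Gamma=\log_2(\kappa N)=\big|N-2|A|\big|+\log_2N,\qquad n_A=\frac{D}{\epsilon^2\Gamma}.$$
Note that $1\le\Gamma\le D$.

**Theorem.** *There are absolute constants $c,c',\epsilon_0>0$ such that the following holds for all $N$, all nonempty $A$, and all $0<\epsilon\le\epsilon_0$. Suppose that $n$ independent samples are drawn from each of $P$ and $Q$.*

*(i) If $n\ge c'n_A$, an explicit estimator is within $\epsilon$ of $f_A$ with probability at least $0.9$, for all $P,Q$.*

*(ii) If $n\le c\,n_A$, every estimator errs by more than $\epsilon$ with probability above $1/3$ for some $P,Q$. This holds even if $Q$ is known.*

*(iii) The frequency estimator has mean error at most $4\sqrt{D/n}$. For each $n\ge c'D$ there are $P,Q$ for which its error exceeds $c\sqrt{D/n}$ with probability above $1/3$.*

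We prove (i) in this section, and (ii) and (iii) in the section on synthetic series.

For matrices $X,Y$ with equally many rows, the nonzero squared singular values of $X^TY$ are the nonzero eigenvalues of $XX^TYY^T$. Hence
$$\|X^TY\|_1=\big\|\sqrt{XX^T}\sqrt{YY^T}\big\|_1,\qquad \sqrt{f_A}=\|M^TW\|_1. \tag{1}$$
Hölder's inequality gives
$$\big|\|X^TY\|_1-\|X'^TY'\|_1\big|\le\|X-X'\|_2\|Y\|_2+\|X'\|_2\|Y-Y'\|_2. \tag{2}$$

We first replace the square root of a count by a less biased function, following the principle of Refs. [3,4]. With $L_x$ the Laguerre polynomial of degree $x$ and a parameter $\ell\ge1$, set
$$g(x)=\frac14\int_0^\ell\big(1-L_x(u)\big)\,u^{-3/2}\,du .$$

**Lemma 1.** *If $X$ is Poisson with any mean $\lambda\ge0$, then*
$$|\mathbb E g(X)-\sqrt\lambda|\le\ell^{-1/2},\qquad \mathbb E|g(X)-\mathbb Eg(X)|^4\le(64e^\ell)^2 .$$

*Proof.* Let $\omega$ be a gamma variable of shape $x+1$ and unit scale, and let $J_0$ be the Bessel function. The generating function, the integral representation, and the standard bound for Laguerre polynomials [9] state that, for $u\ge0$,
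$$\mathbb EL_X(u)=J_0(2\sqrt{u\lambda}),\qquad e^{-u}L_x(u)=\mathbb EJ_0(2\sqrt{u\omega}),\qquad |L_x(u)|\le e^{u/2}.$$
Since $\int_0^\infty(1-J_0(y))y^{-2}dy=1$, we also have
$$\sqrt\lambda=\frac14\int_0^\infty\big(1-J_0(2\sqrt{u\lambda})\big)u^{-3/2}du .$$
The bias is the part of this integral beyond $\ell$. It is at most $\ell^{-1/2}$ because $|J_0|\le1$.

Applying the same formula to $\omega$ gives
$$\mathbb E\sqrt\omega-g(x)=\frac14\int_0^\ell\frac{(1-e^{-u})L_x(u)}{u^{3/2}}du+\frac14\int_\ell^\infty\frac{1-e^{-u}L_x(u)}{u^{3/2}}du .$$
The two terms are bounded by $e^{\ell/2}$ and $1$. Jensen's inequality gives $\sqrt x\le\mathbb E\sqrt\omega\le\sqrt{x+1}$, so $|g(x)-\sqrt x|\le3e^{\ell/2}$. Moreover,
$$\mathbb E(\sqrt X-\sqrt\lambda)^4\le\min\{\mathbb E(X-\lambda)^2,\ \mathbb E(X-\lambda)^4/\lambda^2\}\le4 .$$
Thus $g(X)-\sqrt\lambda$ has $L^4$ norm at most $4e^{\ell/2}$. Centering at most doubles this norm. ∎

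From each sample take three disjoint batches whose sizes are independent Poisson variables of mean $n'=n/6$. The data run out with probability at most $4/n$. We count this as a failure and analyze the batches as if the supply were unlimited, so that all cell counts are independent Poisson variables.

Apply $g/\sqrt{n'}$ to each count. This gives matrices
$$M_i=\bar M+Z_i,\qquad W_i=\bar W+Z_i',\qquad i=0,1,2,$$
where bars denote means. All noise entries are independent and centered, with fourth moments at most $v^2$, where $v=64e^\ell/n'$. The bias and the noise have sizes
$$\|\bar M-M\|_2,\ \|\bar W-W\|_2\le\beta:=\sqrt{\frac{D}{n'\ell}},\qquad \xi:=\sqrt{vD}\le8e^\ell\beta. \tag{3}$$
We will have $\beta\le1$. Then $\|\bar M\|_2,\|\bar W\|_2\le2$, and by (2) the quantity $\mathcal F=\|\bar M^T\bar W\|_1$ is within $3\beta$ of $\sqrt{f_A}$.

It remains to estimate $\mathcal F$ with an error well below the noise level $\xi$. The next lemma does this for unbalanced bipartitions.

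**Lemma 2.** *There is an estimator of $\mathcal F$ with mean error $O\big((\xi+\xi^2)\kappa^{-1/4}\big)$.*

*Proof.* If $d_A\ge d_B$, use $\|M_1^TW_1\|_1$. The difference $M_1^TW_1-\bar M^T\bar W$ is a $d\times d$ matrix with mean squared Frobenius norm at most $8vd+v^2dD$. Its mean squared trace norm is at most $d$ times this, which is $(8\xi^2+\xi^4)/\kappa$.

If $d_A<d_B$, let $\hat\varrho$ be the positive part of $H=\frac12(M_1M_2^T+M_2M_1^T)$. Define $\hat\sigma$ likewise, and use $\|\sqrt{\hat\varrho}\sqrt{\hat\sigma}\|_1$. For the analysis, let $\Pi$ project onto the row space of $\bar M$, and put $Z=(Z_1+Z_2)/2$ and $M'=\bar M+Z\Pi$. Then
$$H-M'M'^T=\tfrac12(Z_1Z_2^T+Z_2Z_1^T)-Z\Pi Z^T,$$
$$\mathbb E\|Z\Pi\|_2^2\le vd^2=\xi^2/\kappa,\qquad \mathbb E\|Z_1Z_2^T\|_1^2\le v^2d^2D=\xi^4/\kappa .$$
Because $M'M'^T\ge0$, the negative part of $H$ has trace at most $\|H-M'M'^T\|_1$. The Powers–Størmer inequality [10], $\|\sqrt X-\sqrt Y\|_2^2\le\|X-Y\|_1$ for $X,Y\ge0$, now gives
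$$\mathbb E\big\|\sqrt{\hat\varrho}-\sqrt{M'M'^T}\big\|_2^2\le4\xi^2/\sqrt\kappa .$$
The same bounds hold for $\hat\sigma$ and the corresponding $W'$. Use (1) and (2) to compare the estimator with $\|M'^TW'\|_1$, and then (2) to compare the latter with $\mathcal F$. ∎

For balanced bipartitions we recover the trace norm from a determinant. We borrow three ideas: separating the large singular values and approximating the rest by polynomials [6,7], using asymmetry to suppress noise [11], and computing second moments of determinants [12].

**Lemma 3.** *There is an estimator of $\mathcal F$ whose error is $O\big(\kappa(\xi+\xi^2)/\sqrt N\big)$ with probability at least $0.95$.*

*Proof.* Pad all matrices with zeros to size $m\times m$, where $m=\max(d_A,d_B)$. Put
$$\zeta=m\sqrt v=\sqrt\kappa\,\xi,\qquad k=\lceil\tfrac12\log_2m\rceil\ge N/4,\qquad \delta=\zeta(1+\zeta)/\sqrt k .$$
It suffices to reach error $O(\delta)$. If $\delta>1$ we output $0$, so assume $\delta\le1$.

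*Step 1: large singular values.* By Latała's theorem [13], an $m\times m$ matrix with independent centered entries of fourth moment at most $v^2$ has mean operator norm $O(\sqrt{vm})$. So $\|Z_0\|,\|Z_0'\|\lesssim\zeta/\sqrt m$ with probability $0.99$. Condition on such an outcome of batch $0$.

Let $H,H'$ be the truncations of $M_0,W_0$ to their $\lceil m/k\rceil$ largest singular values. Put $U=\bar M-H$ and $V=\bar W-H'$. Since $\|M_0\|_2,\|W_0\|_2\lesssim1+\zeta$, there is an absolute $c_1\ge1$ with
$$\|H\|_1,\|H'\|_1\lesssim(1+\zeta)\sqrt{m/k},\qquad \|U\|,\|V\|\le u:=c_1(1+\zeta)\sqrt{k/m}.$$
Define $C_0=H^TW_0+M_0^TH'-H^TH'$ and $C=C_0+U^TV$. Then $C-\bar M^T\bar W=H^TZ_0'+Z_0^TH'$ has trace norm $O(\delta)$. Hence $\|C\|_1\lesssim1$, and it suffices to estimate $\|C\|_1$.

The other batches give two observable copies of $C$:
$$C_i=C_0+U_i^TV_i,\qquad U_i=M_i-H=U+Z_i,\qquad V_i=W_i-H'=V+Z_i'\qquad(i=1,2).$$

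*Step 2: a determinant that is insensitive to noise.* For complex $s$ with $x=\operatorname{Re}s>0$, let
$$R(s)=\frac{\det(s^2+C_2^TC_1)}{\det(s^2+C^TC)} .$$
Put $t=\sqrt{x+u^2}$ and
$$\mathcal K_0=\begin{pmatrix}s&C_0\\-C_0^T&s\end{pmatrix},\quad \mathcal X=\begin{pmatrix}U^T&0\\0&V^T\end{pmatrix},\quad \mathcal Y=\begin{pmatrix}0&V\\-U&0\end{pmatrix},\quad \mathcal L=\begin{pmatrix}\mathcal K_0/t&\mathcal X\\-\mathcal Y&t\end{pmatrix}.$$
The matrix $\mathcal K=\mathcal K_0+\mathcal X\mathcal Y$ is $s$ plus a real antisymmetric matrix, so $\|\mathcal K^{-1}\|\le1/x$. The Schur complement gives $\det\mathcal L=\det\mathcal K=\det(s^2+C^TC)$ and
$$\mathcal L^{-1}=\begin{pmatrix}t\mathcal K^{-1}&-\mathcal K^{-1}\mathcal X\\ \mathcal Y\mathcal K^{-1}&(1-\mathcal Y\mathcal K^{-1}\mathcal X)/t\end{pmatrix}.$$
Each of these four $2m\times2m$ blocks has norm at most $t/x$. Therefore
$$v\|\mathcal L^{-1}\|_2^2\le q(x):=8vm(x+u^2)/x^2 .$$

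Now replace $U,V$ by $U_1,V_2$ in $\mathcal X$, and by $U_2,V_1$ in $\mathcal Y$. The determinant becomes the numerator of $R$, and each noise matrix enters exactly once. Thus $R=\det(1+\mathcal L^{-1}\mathcal Z)$, where $\mathcal Z$ has independent centered entries of variance at most $v$.

The part of $R$ of degree $j$ in the noise is
$$R_j=\sum_{|I|=|J|=j}\det(\mathcal L^{-1})_{IJ}\,\det\mathcal Z_{JI}.$$
Its monomials are multilinear, so distinct monomials are orthogonal. The squared moduli of the $j\times j$ minors of $\mathcal L^{-1}$ sum to the $j$th elementary symmetric function of its squared singular values, which is at most $\|\mathcal L^{-1}\|_2^{2j}/j!$. Each minor of $\mathcal Z$ has $j!$ terms. Hence $\mathbb E|R_j|^2\le q^j$, and for $q\le1/2$,
$$\mathbb E|R-1|^2\le2q,\qquad \mathbb E|R-1-R_1|^2\le2q^2. \tag{4}$$

Set $S=c_2u\sqrt{vm}$ for a large absolute $c_2$, so that $Sm/k\asymp\delta$. Since $u\ge\sqrt{vm}$, we have $q(x)\le16S/(c_2x)\le1/2$ for $x\ge S/7$.

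For $j\ge0$ let $s_j(z)=2^jS(1+z)/(1-z)$. On $|z|=3/4$ its real part is at least $2^jS/7$. Cauchy's formula on this circle and (4) give
$$\mathbb E\max_{|z|\le1/2}|R(s_j(z))-1|\lesssim(2^jc_2)^{-1/2},$$
with a constant independent of $c_2$. Sum over $j$ and fix $c_2$ large. With probability $0.99$, $|R-1|\le1/2$ on all the discs $s_j(\{|z|\le1/2\})$, which cover $[S,\infty)$. On this event $\ln R$ is analytic on the discs and $|\ln R|\le1$.

*Step 3: from the determinant to the trace norm.* Write the singular values of $C$ as $S\tan\theta_i$ with $0\le\theta_i<\pi/2$. Let $\Phi(s)=\ln\det(1+C^TC/s^2)$, and expand $\Phi(s_0(z))=\sum_j\phi_jz^j$. Each singular value contributes the logarithm of
$$\frac{1+2z\cos2\theta_i+z^2}{(1+z)^2\cos^2\theta_i}.$$
It follows that
$$\phi_j=\frac{2(-1)^j}{j}\sum_i(1-\cos2j\theta_i),\qquad j\ge1 .$$
An antiderivative of $\ln(1+y^2/s^2)$ in $s$ is $s\ln(1+y^2/s^2)+2y\arctan(s/y)$. Hence
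$$\pi\|C\|_1=\int_S^\infty\Phi\,ds+S\phi_0+2S\sum_ih(\theta_i),\qquad h(\theta)=(\tfrac\pi2-\theta)\tan\theta .$$

The even $\pi$-periodic extension of $h$ is Lipschitz and vanishes at $0$. By Jackson's theorem [14], it is uniformly within $O(1/k)$ of a sum $\sum_{j=1}^kh_j(1-\cos2j\theta)$. This sum is bounded, so $|h_j|\lesssim1$. Put $T=\max(S,1/S)$, so that $\int_T^\infty\Phi\,ds\le\|C\|_2^2/T\lesssim S$. We obtain
$$\pi\|C\|_1=\int_S^T\Phi\,ds+S\phi_0+S\sum_{j=1}^k(-1)^jjh_j\phi_j+O(\delta). \tag{5}$$
The estimator evaluates (5) with $\Phi$ replaced by the observable function
$$\hat\Phi(s)=\ln\det(1+C_2^TC_1/s^2)=\Phi(s)+\ln R(s).$$
It outputs $0$ if this is undefined.

*Step 4: the error.* On the event of Step 2, Cauchy's estimate shows that $\phi_j$ changes by at most $2^j$. These changes cost $O(Sk2^k)$, which is $O(Sm/k)=O(\delta)$.

On the same event, $|\ln R-R_1|\le|R-1|^2+|R-1-R_1|$. By (4) the right side has mean at most $4q$. Using $S\ge\zeta/m$ and $\ln y\le\sqrt y$,
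$$\int_S^Tq\,ds\lesssim vm\ln(T/S)+S\lesssim\zeta^{3/2}/\sqrt m+S\lesssim\delta .$$

Finally, differentiating the numerator of $R$ gives
$$R_1(s)=\sum_{i=1,2}\operatorname{Tr}\big[(s^2+C^TC)^{-1}C^T(U^TZ_i'+Z_i^TV)\big].$$
The matrix $\int_S^T(s^2+C^TC)^{-1}C^Tds$ has norm at most $\pi/2$. So $\int_S^TR_1\,ds$ is centered with variance $O(vmu^2)=O(\delta^2)$. Markov's inequality completes the proof. ∎

*Proof of (i).* Use Lemma 2 if $\kappa\ge N^{1/4}$, and Lemma 3 otherwise. In both cases the error in $\mathcal F$ is $O\big((\xi+\xi^2)(\kappa N)^{-1/20}\big)$ with probability $0.95$. Choose
$$\ell=1+\tfrac1{40}\ln(\kappa N)\asymp\Gamma .$$
For large $c'$, the bias $\beta\asymp\sqrt{D/(n\Gamma)}$ is a small multiple of $\epsilon$, and $4/n\le0.05$. By (3), $\xi+\xi^2\lesssim(\kappa N)^{1/20}\beta$. The total error in $\sqrt{f_A}$ is therefore $O(\beta)$. Clipping the estimate to $[0,1]$ and squaring at most doubles the error. ∎

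*Recovery Time Scale.—* A recovery time is read from a whole fidelity curve, so it needs an error bound that is uniform in time. Consider independent perturbed and unperturbed ensembles of $n$ realizations each, observed at up to $2^{N/6}$ times. The dependence between different times may be arbitrary.

For $|A|=1$ and $|A|=N$ we have $\kappa\ge2^{N-2}$. With the above choice of $\ell$, the mean error in Lemma 2 is $O(\beta N^{1/20}2^{-N/5})$. Its sum over all times and all $N+1$ such subsystems is still $O(\beta)$. We draw the batch sizes once and apply Markov's inequality to this sum. It follows that $O\big(2^N/(N\epsilon^2)\big)$ realizations give the global curve and all $N$ single-component curves, simultaneously within $\epsilon$, with probability $0.9$.

For any of these curves, let $t_y$ be the last observed time at which the fidelity is below a level $y$, with $t_y=-\infty$ if there is none. Define $\hat t_y$ from the estimated curve in the same way. On the event just described,
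$$\hat t_{y-\epsilon}\le t_y\le\hat t_{y+\epsilon}\qquad\text{for all }y .$$

The theorem also fixes the window length $\tau_0$ when time averages replace ensembles. Say that a stationary series has memory $\tau$ if labels spaced $\tau$ apart are mutually independent. For two independent windows of such series, the necessary and sufficient length is
$$\tau_0\asymp\tau\,n_A .$$
For sufficiency, keep every $\tau$th label and apply (i). For necessity, hold independent labels for $\tau$ steps each, with a uniformly random phase. A window then contains at most $\tau_0/\tau+2$ draws, and (ii) applies.

*Limits of Estimation using Synthetic Time Series.—* Every label sequence arises from a series with steps $\pm1$, so we may choose $P$ and $Q$ freely. We use the method of matched moments [4] twice. One application hides the spectrum of a matrix from an observer who sees few of its entries. The other hides most of those entries from an observer who sees only counts. Distances between probability laws below are in total variation.

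**Lemma 4.** *For $\Lambda\ge8$ and an integer $k\ge1$, there are laws $\nu_0,\nu_1$ of a variable $w\in[0,\Lambda k^2]$ with equal moments up to order $k$ such that*
$$\mathbb E_iw\le6,\qquad \mathbb E_i|\sqrt w-i|\lesssim\Lambda^{-1/2}\qquad(i=0,1).$$
*If $0\le\alpha\le1/(11\Lambda k)$, the corresponding laws $\pi_0,\pi_1$ of a Poisson count with mean $\alpha w$ are within distance $2^{-k}$.*

*Proof.* Let
$$\chi(x)=x(x-1)\Big(1-\frac{4x}\Lambda\Big)\prod_{j=1}^k\Big(1-\frac x{\Lambda j^2}\Big),$$
and give each root $x$ the signed weight $\mu_x=1/\chi'(x)$. Lagrange interpolation shows that $\sum_x\mu_xx^r=0$ for $0\le r\le k$. Also $\mu_0=-1$ and $\mu_1\ge1$. For the other roots, use $x/(x-1)\le2$ and
$$\prod_{j\le k}\Big(1-\frac1{4j^2}\Big)\ge\frac2\pi,\qquad \prod_{i\le k,\ i\ne j}\Big|1-\frac{j^2}{i^2}\Big|=\frac{(k-j)!\,(k+j)!}{2\,k!^2}\ge\frac12 .$$
These give
$$\sum_{x>1}x|\mu_x|\le\pi+\sum_{j\ge1}\frac4{4j^2-1}<6,\qquad \sum_{x>1}|\mu_x|\le\frac{24}\Lambda .$$

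The positive and negative parts of $\mu$ have equal mass, which is at least $1$. Normalize them to obtain $\nu_1$ and $\nu_0$, respectively. Their common mean is that of $\nu_0$, so it is at most $6$. Since $\nu_i(w\ne i)\le24/\Lambda$, the Cauchy–Schwarz inequality gives the bound on $\mathbb E_i|\sqrt w-i|$.

Finally, expand the Poisson probabilities in powers of $\alpha w$. Orders up to $k$ cancel. The distance is therefore at most $\sum_{r>k}(2\alpha\Lambda k^2)^r/r!\le\sum_{r>k}(2e/11)^r\le2^{-k}$. ∎

The next lemma is a variant, for bounded entries, of Yang's lower bound for linear sketches [6]. We give a direct proof of the form we need.

**Lemma 5.** *There are absolute constants $\gamma,\gamma'\in(0,1)$ and $m_0\ge100$ such that, for $m\ge m_0$, two laws of a matrix $Y\in[0,1]^{m\times m}$ have the following properties.*

*(a) With probability at least $0.99$, $\|Y\|_1\le\gamma m^{3/2}$ under law $0$, and $\|Y\|_1\ge2\gamma m^{3/2}$ under law $1$.*

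*(b) Restricted to any fixed set $\Omega$ of at most $\gamma'm^2/\ln^4m$ entries, the two laws are within distance $1/m$.*

*Proof.* Take $k=\lceil2\log_2m\rceil$ in Lemma 4. Under law $i$, let
$$X=\frac1{\sqrt m}\sum_{j=1}^m\sqrt{w_j}\,\mathbf u_j\mathbf v_j^T+\frac G{\sqrt\Lambda}.$$
Here $w_j\sim\nu_i$, the vectors $\mathbf u_j,\mathbf v_j$ have uniform $\pm1$ entries, $G$ has standard Gaussian entries, and all are independent. Clip each entry of $X$ to $[-\sqrt\Lambda,\sqrt\Lambda]$, add $\sqrt\Lambda$, and divide by $2\sqrt\Lambda$. Call the result $Y$.

(a) For $m\ge\Lambda k^2$ the average of the $w_j$ has bounded second moment, so $\mathbb EX_{ab}^4\lesssim1$. Clipping then changes an entry by $O(1/\Lambda)$ in mean square. Put $\Xi=m^{-1/2}\sum_j\mathbf u_j\mathbf v_j^T$. Lemma 4 and the bound $\|\cdot\|_1\le\sqrt m\|\cdot\|_2$ give
$$\mathbb E_i\|2\sqrt\Lambda\,Y-i\,\Xi\|_1\lesssim m^{3/2}/\sqrt\Lambda+m\sqrt\Lambda\qquad(i=0,1).$$

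The variable $\|\Xi\|_2^2$ has mean $m^2$ and variance at most $2m^2$. Latała's bound for the two sign matrices gives $\mathbb E\|\Xi\|\lesssim\sqrt m$. For large $m$ we thus have, with probability $0.995$,
$$\|\Xi\|_1\ge\|\Xi\|_2^2/\|\Xi\|\ge c_3m^{3/2}$$
for an absolute $c_3>0$. Choose $\Lambda$, and then $m_0$, so that $\|2\sqrt\Lambda Y-i\,\Xi\|_1\le c_3m^{3/2}/3$ with probability $0.995$. This proves (a) with $\gamma=c_3/(6\sqrt\Lambda)$.

(b) It suffices to treat $X$, since $Y$ is an entrywise function of it. Change the laws of the $w_j$ one at a time. The unchanged terms are independent additive noise, so each change costs at most the distance between the two laws of $\sqrt{w/m}\,\mathbf u\mathbf v^T+G/\sqrt\Lambda$ on $\Omega$.

For fixed $w$, let $\mathcal R_w$ be the likelihood ratio of this observation relative to Gaussian noise alone. Under that noise,
$$\mathbb E\,\mathcal R_w\mathcal R_{w'}=\Psi\Big(\frac{\Lambda\sqrt{ww'}}m\Big),\qquad \Psi(t)=\mathbb E\,e^{t\,\mathbf u^T\Omega\mathbf v}=\sum_r\psi_rt^{2r},$$
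where $\Omega$ is viewed as a $0/1$ matrix and $\psi_r\ge0$. Since $\cosh z\le e^{z^2/2}$, replacing $\mathbf v$ and then $\mathbf u$ by standard Gaussian vectors can only increase $\Psi$. For $t^2|\Omega|<1$ this gives
$$\Psi(t)\le\det(1-t^2\Omega\Omega^T)^{-1/2}\le(1-t^2|\Omega|)^{-1/2}.$$
Hence $\psi_r\le\sqrt2\,(2|\Omega|)^r$. The two mixed likelihood ratios differ in mean square by
$$\sum_{r>k}\psi_r\Big(\frac\Lambda m\Big)^{2r}(\mathbb E_1w^r-\mathbb E_0w^r)^2\le\sqrt2\sum_{r>k}\Big(\frac{2|\Omega|\Lambda^4k^4}{m^2}\Big)^r\le4^{-k},$$
provided $\gamma'$ is small enough. The $m$ changes cost at most $m2^{-k}\le1/m$ in total. ∎

*Proof of (ii).* We construct a fixed $Q$ and two laws of random weights $\tilde P_{ab}$ with sum at least $1$, and let $P$ be the normalized weights. They will have two properties:

- *Separation.* There is a level $y$ such that, with probability at least $0.97$, $f_A<y-\epsilon$ under law $0$ and $f_A>y+\epsilon$ under law $1$.
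- *Indistinguishability.* The two laws of a table of Poisson counts with means $2n\tilde P_{ab}$ are within distance $0.02$.

These properties suffice. Extra samples can be ignored, so we may take $n=\lfloor cn_A\rfloor$, which is at least $200$ for small $\epsilon_0$. The table then supplies $n$ independent samples of $P$ except with probability $2/n\le0.01$. An estimator with failure probability at most $1/3$ would distinguish the two laws with total error at most $2(1/3+0.04)$. This is below the minimum $0.98$ allowed by indistinguishability.

Below, $\langle\cdot\rangle$ averages over the cells that carry a variable $w_{ab}$. In both constructions $\langle w\rangle\le600$ with probability $0.99$.

*Large $d$.* Let $K$ be a constant power of two, fixed below. Suppose that $m=d/(2K)\ge m_0$, and draw $Y$ from one of the laws of Lemma 5. Divide the upper left quarter of the table into $m\times m$ equal blocks. Each block has $r_A=d_A/(2m)\ge K$ rows and $r_B=d_B/(2m)$ columns.

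Apply Lemma 4 again, with new parameters $\Lambda$ and $k$. Given $Y$, draw independently for each cell of block $(j,j')$
$$w_{ab}\sim(1-Y_{jj'})\nu_0+Y_{jj'}\nu_1,\qquad \tilde P_{ab}=4\eta^2w_{ab}/D,\qquad \eta=8\epsilon/\gamma .$$
Give weight $1$ to the lower right corner cell and weight $0$ to all remaining cells. Let $Q$ put mass $1/2$ on that corner and spread mass $1/2$ uniformly over the $m$ diagonal blocks.

Let $G_A$ and $G_B$ have as columns the normalized indicator vectors of the row groups and the column groups. On the upper left quarter, $W=G_AG_B^T/\sqrt{2m}$. If $\tilde M$ is the entrywise square root of $\tilde P$ on that quarter, then (1) gives
$$\sqrt{2(1+\eta^2\langle w\rangle)f_A}=1+\|G_A^T\tilde M\|_1/\sqrt m .$$

Given $Y$, the mean of $G_A^T\tilde M$ is $(\eta/m)Y'G_B^T$, where $Y'$ is entrywise within $O(\Lambda^{-1/2})$ of $Y$. The matrix $G_A^T\tilde M$ has $m$ rows and $m^2r_B$ entries, each with conditional variance at most $6\eta^2/(m^2r_Ar_B)$. Therefore
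$$\frac{\|G_A^T\tilde M\|_1}{\sqrt m}=\eta\Big(\frac{\|Y\|_1}{m^{3/2}}+\Delta\Big),\qquad \mathbb E|\Delta|\lesssim\Lambda^{-1/2}+K^{-1/2},$$
uniformly in $k$. Fix $\Lambda$ and $K$ so that $|\Delta|\le\gamma/4$ with probability $0.99$. On this event and $\langle w\rangle\le600$,
$$f_A=\tfrac12+\eta\big(\|Y\|_1/m^{3/2}+\Delta\big)+O(\eta^2).$$
Lemma 5(a) now gives separation at $y=\frac12+\frac32\gamma\eta$ for small $\epsilon_0$.

Let $k$ be the least integer with $2^k\ge100K^2\kappa N^4/\gamma'$, so that $k\asymp\Gamma$. The counts in the quarter have means $\alpha w_{ab}$ with $\alpha=8n\eta^2/D\lesssim c/\Gamma$. For small $c$, Lemma 4 lets us write
$$\pi_i=(1-2^{-k})\pi_*+2^{-k}\pi_i'$$
with a common law $\pi_*$.

We can thus generate the counts by marking each cell independently with probability $2^{-k}$. Unmarked cells draw from $\pi_*$, and marked cells in block $(j,j')$ draw from $(1-Y_{jj'})\pi_0'+Y_{jj'}\pi_1'$. The table depends on $Y$ only through the set $\Omega$ of blocks that contain a mark, and the marks are independent of $Y$. Moreover,
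$$\mathbb E|\Omega|\le2^{-k}D/4=2^{-k}K^2\kappa m^2\le0.01\,\gamma'm^2/\ln^4m .$$
By Markov's inequality and Lemma 5(b), the two laws of the table are within distance $0.01+1/m\le0.02$.

*Small $d$.* If $d<2Km_0$, then $\Gamma\asymp N$. Let $Q$ be uniform on the first column. Put $\tilde P_{ab}=2/D$ on the upper half of the rows and $\tilde P_{ab}=2\eta^2w_{ab}/D$ on the lower half.

With $\mathbf e$ the uniform unit vector of length $d_A$, we have $f_A=\|M^T\mathbf e\|_2^2$. If $y_b$ is the average of $\sqrt{w_{ab}}$ in column $b$, then
$$f_A=\frac{\sum_b(1+\eta y_b)^2}{2d_B(1+\eta^2\langle w\rangle)}=\frac12+\eta\langle\sqrt w\rangle+O(\eta^2) \tag{6}$$
whenever $\langle w\rangle\le600$ and $\eta\le1$.

Under law $i$, draw the $w_{ab}$ independently from $\nu_i$. Take $k=N+6$, $\eta=8\epsilon$, and $\Lambda$ so large that $|\langle\sqrt w\rangle-i|\le1/4$ with probability $0.99$. Then (6) gives separation at $y=(1+\eta)/2$. For small $c$, Lemma 4 applies with $\alpha=4n\eta^2/D$ and bounds the distance between the laws of the table by $D2^{-k}\le0.02$. ∎

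*Proof of (iii).* Let $r=\sqrt{D/n}$, and let hats denote quantities built from frequencies. Since $(\sqrt{\hat p}-\sqrt p)^2\le(\hat p-p)^2/p$, both $\hat M-M$ and $\hat W-W$ have mean squared Frobenius norm at most $r^2$. The upper bound follows from (2).

For the lower bound, use the example of (6) with all $w_{ab}=1$ and $\eta=tr$, where $t$ is a small constant. Then $f_A=\frac12+\eta/(1+\eta^2)$. The estimate is $\hat f_A=\|\hat M^T\hat{\mathbf e}\|_2^2$, where $\hat{\mathbf e}$ is the first column of $\hat W$. Split $\hat M^T\hat{\mathbf e}=\mathbf x+\mathbf x'$ into the contributions of the upper and lower rows.

The term $\|\mathbf x\|_2^2$ is at most the $\hat Q$-mass of the upper rows. By symmetry this mass is at most $1/2$ with probability at least $1/2$. The lower half of $\hat M$ has mean squared Frobenius norm at most $\eta^2$, so $\mathbb E\|\mathbf x'\|_2^2\le\eta^2$.

In the nonnegative cross term $\mathbf x\cdot\mathbf x'$, replace $\hat{\mathbf e}$ and the upper half of $\hat M$ by their true values. This costs $O(r\eta)$ in mean. What remains is at most $D^{-1/2}\sum_{\rm lower}\hat M_{ab}$. A count is at least its square root, so $\mathbb E\hat M_{ab}\le\sqrt nP_{ab}$, and the remainder has mean at most $\eta^2/r=t\eta$.

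By Markov's inequality, $\hat f_A\le\frac12+O((t+r)\eta)$ with probability at least $0.4$. For small $t$ and $r$, the error is then at least $\eta/2=tr/2$. ∎

*Implications for a Real Data Set.—* The applications in Ref. [1] have $N=9$, hence $512$ patterns. They use windows of $288$ months for the temperature record and $50$ steps for the Lorenz-96 model. A short calculation shows how large the bias of frequencies can be at these sizes.

Take two independent windows of length $n$ whose labels are uniformly distributed, with any dependence inside each window. The true fidelity is $1$. The bound $\mathbb E\hat M_{ab}\le\sqrt nP_{ab}$ still holds, and it gives
$$\mathbb E\hat F\le\mathbb E\sqrt{\hat F}\le n/D .$$
This is below $0.57$ for $n=288$ and below $0.1$ for $n=50$. A low empirical fidelity therefore does not by itself show that the dynamics changed.

Our results have three limits. The constants are not optimized, so the theorem gives no practical error bar at $N=9$. The lower bound is a worst case, and structured families of distributions may need far less data. It also concerns the value of a fidelity, so it does not rule out detecting a change by comparison with shuffled surrogates, as is done in Ref. [1].

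Without structural assumptions, the data cost of every fidelity in this framework is now known up to constants. A single component costs as much as the whole system, because its reduced state has coherences that involve all the other components. Half of the system costs more than either, by a factor of order $N/\log N$. The theorem applies unchanged to physical pure states with nonnegative amplitudes that are measured only in the computational basis.
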